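\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\newcommand\e{{\rm e}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Koml\'os-Major-Tusn\'ady rates for iid products of positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the norm cocycle of an iid product of positive matrices can be approximated by a Brownian motion as accurately as a sum of iid real variables. Under an exponential moment of order $\gamma\in(0,1]$, we prove the almost sure invariance principle (ASIP) with the optimal rate $O((\log n)^{1/\gamma})$, in place of the known rate $O((\log n)^{2+1/\gamma})$. For $\gamma=1$ we prove the full exponential inequality of Koml\'os, Major and Tusn\'ady. Intermediate moment conditions are covered, as are the matrix norm, the spectral radius and the coefficients. The main tool is a general coupling theorem, which needs neither regeneration nor smoothness and also gives the rate $O(\log n)$ on $GL_d(\R)$. Finally, under a moment of order 3, we prove the Berry-Esseen theorem with rate $O(1/\sqrt n)$ for the spectral radius, and we find the exact condition under which it holds for the coefficients.
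\end{abstract}

{\it AMS 2020 subject classifications}: 60F17, 60F05, 60B15, 60J05.

{\it Key words and phrases}. Positive matrices; cocycle; almost sure invariance principle; Hungarian construction; Berry-Esseen theorem.

\section{Introduction}

Koml\'os, Major and Tusn\'ady \cite{KMT} proved that a centered random walk whose steps satisfy $\E(\e^{\delta|X|^\gamma})<\infty$, with $\gamma\in(0,1]$, can be coupled with a Brownian motion up to an almost sure error $O((\log n)^{1/\gamma})$. This rate cannot be improved in general.

\medskip

Cuny, Dedecker and Merlev\`ede \cite{CDM} considered the same question for $\log\|A_nx\|$, where $A_n$ is a product of $n$ iid positive matrices. Under a moment of order $p>2$ they obtained the optimal rate $o(n^{1/p})$. Under an exponential moment of order $\gamma$ they stated the rate $O((\log n)^{2+1/\gamma})$, which they proved in \cite{CDM-asip}, and they pointed out the gap with the independent case. The method of \cite{CDM-asip} builds on Berkes, Liu and Wu \cite{BLW} and on \cite{CDKM}, and gives $O((\log n)^2)$ when the cocycle is bounded.

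\medskip

In this paper we close that gap, with no additional assumption. More generally, a moment condition given by a function $H$, lying between a power $p>2$ and an exponential, yields the rate $O(H^{-1}(n))$, see Theorems \ref{KMT-expo} and \ref{KMT-H}.

\medskip

Two earlier results on dependent sequences are close to ours. Merlev\`ede and Rio \cite{MR} obtained the rate $O(\log n)$ for bounded functionals of Harris recurrent, geometrically ergodic Markov chains. They use regeneration, which is not available here because the chain of directions need not be irreducible. Gou\"ezel \cite{Gouezel} deduced the ASIP from spectral information near the frequency $0$, with rate $o(n^{1/4+\varepsilon})$. Like him, we use only small frequencies, and we smooth with an auxiliary variable.

\medskip

The step that we believe to be new is the following. Cut the trajectory into blocks with length of order $\log n$. Once a noise with variance of order $\log n$ has been added, a block sum can be exchanged, in total variation, for a variable with a smooth density. Using a fresh noise for every block would cost far too much. However, the exchange can be arranged so that it \emph{returns the noise}, which then serves for the next block. The errors telescope, and we are left with smooth iid variables. To these we apply the dyadic scheme of \cite{KMT}. For that scheme in the case of smooth, nearly Gaussian summands, see also G\"otze and Zaitsev \cite{GZ}.

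\medskip

The Berry-Esseen theorem for the spectral radius and the coefficients was also left incomplete in \cite{CDM}. The rate $O(1/\sqrt n)$ is obtained there, and by Xiao, Grama and Liu \cite{XGL}, under a uniform positivity assumption. According to \cite{CSXZ}, a later version of \cite{CDM}, which we have not seen, reaches that rate under an additional integrability condition. We show that no additional condition is needed for the spectral radius, and we give a necessary and sufficient one for the coefficients.

\medskip

Section 2 contains the notation and some preliminary facts. In Section 3 we prove the coupling theorem for general cocycles.

\medskip

Section 4 is devoted to the ASIP for positive matrices and to its optimality, and Section 5 to the Berry-Esseen theorem.

\medskip

In Section 6 we treat invertible matrices. The analytic estimates needed in Section 3 are proved in Section 7.

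\medskip

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\varphi$ and $\Phi$ are the standard normal density and distribution function.

\section{Norm cocycle and strictly positive blocks}

Fix $d\ge2$. We denote by $G$ the set of $d\times d$ matrices with non-negative entries and no zero row or column, and by $G^+$ the set of those with no zero entry. Let $\|\cdot\|$ be the $\ell^1$ norm, $S^+$ the set of non-negative vectors of norm 1, and $e=(1/d,\ldots,1/d)$. For $g\in G$ and $x\in S^+$, put
\begin{gather*}
g\cdot x=\frac{gx}{\|gx\|}\,,\qquad \sigma(g,x)=\log\|gx\|\,,\\
\|g\|=\max_{x\in S^+}\|gx\|\,,\qquad v(g)=\min_{x\in S^+}\|gx\|\,,\qquad \ell(g)=\log\max(\|g\|,1/v(g))\,.
\end{gather*}
The spectral radius $\kappa(g)$ lies between $v(g)$ and $\|g\|$. The next facts are due to Hennion \cite{Hennion}, see \cite[Proposition 2.1]{CDM}. The metric involved is a bounded version of Hilbert's metric.

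\begin{Proposition}\label{hennion}
There are a metric ${\bf d}\le1$ on $S^+$ and a function ${\bf c}:G\to[0,1]$ such that
\begin{itemize}
\item[$(i)$] $|\sigma(g,x)|\le\ell(g)$, and $|\sigma(g,x)-\sigma(g,y)|\le4{\bf d}(x,y)$ if ${\bf d}(x,y)\le1/2$;
\item[$(ii)$] ${\bf d}(g\cdot x,g\cdot y)\le{\bf c}(g){\bf d}(x,y)$, ${\bf c}(gg')\le{\bf c}(g){\bf c}(g')$, and ${\bf c}<1$ on $G^+$.
\end{itemize}
\end{Proposition}

Let $\mu$ be a probability on $G$, let $\tilde\mu$ be its image under $g\mapsto g^t$, let $(Y_i)_{i\in\mathbb Z}$ be iid with law $\mu$, and set $A_n=Y_n\cdots Y_1$. As in \cite{CDM}, $\mu$ is called \emph{strictly contracting} if $\P(A_{r_0}\in G^+)>0$ for some $r_0\ge1$. It then has a unique invariant probability $\nu$ on $S^+$.

\begin{Definition}
A continuous increasing function $H:[0,\infty)\to[1,\infty)$ with $H(0)=1$ is \emph{admissible} if $u^{-1}\log H(u)$ is non-increasing and if, for some $p>2$, $u^{-p}H(u)$ is non-decreasing for large $u$. We say that $\mu$ has an \emph{$H$-moment} if $\int H(\ell)\,d\mu<\infty$.
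\end{Definition}

A \emph{moment of order} $q>0$ means $\int\ell^q\,d\mu<\infty$. As in \cite{CDM-asip}, an \emph{exponential moment of order} $\gamma\in(0,1]$ is an $H$-moment with $H(u)=\e^{\delta u^\gamma}$ for some $\delta>0$. These functions are admissible, and so is $(1+u)^p$ for $p>2$.

\medskip

We shall use the following results of \cite{CDM} (Propositions 5.1 to 5.3 and Theorem 7.1). The CLT goes back to \cite{Hennion}.

\begin{Proposition}\label{known}
Let $\mu$ be strictly contracting, with a moment of order $2$.
\begin{itemize}
\item[$(i)$] There are $\lambda_\mu\in\R$ and $s\ge0$ such that $(\sigma(A_n,x)-n\lambda_\mu)/\sqrt n$ converges in law to ${\mathcal N}(0,s^2)$ for every $x\in S^+$. If $s=0$, and if $W_0$ has law $\nu$ and is independent of $(Y_i)$, then $\sup_n|\sigma(A_n,W_0)-n\lambda_\mu|\le C$ almost surely.
\item[$(ii)$] If $s>0$ and $\mu$ has a moment of order $p\in(2,3]$, then
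$$\sup_{x\in S^+}\sup_{t\in\R}\big|\P(\sigma(A_n,x)-n\lambda_\mu\le t\sqrt n)-\Phi(t/s)\big|=O(n^{1-p/2})\,.$$
\end{itemize}
\end{Proposition}

Let $\mu$ be strictly contracting. Choose $a\ge1$ such that $\P(A_{r_0}\in G_a)>0$, where $G_a$ is the set of matrices with all entries in $[1/a,a]$. Let $\theta$ be the least positive multiple $k$ of $r_0$ such that $Y_k\cdots Y_{k-r_0+1}\in G_a$, and let $\theta_n$ be the least one such that $Y_{n-k+r_0}\cdots Y_{n-k+1}\in G_a$. Both have geometric tails. Put
$$Z=\sum_{i=1}^{\theta}(1+\ell(Y_i))\,,\qquad Z_n=\sum_{i=n-\theta_n+1}^{n}(1+\ell(Y_i^t))\,.$$
The law of $Z_n$ does not depend on $n$. The next lemma is a quantitative form of \cite[Lemma 4.3]{CDM}.

\begin{Lemma}\label{blocks}
There is $C\ge 1$ such that, for all $n\ge1$ and $x,y\in S^+$,
\begin{itemize}
\item[$(i)$] $|\sigma(A_n,x)-\sigma(Y_n\cdots Y_{\theta+1},e)|\le CZ$ on $\{\theta\le n\}$;
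\item[$(ii)$] $|\sigma(A_n,x)-\sigma(A_n,y)|\le CZ$;
\item[$(iii)$] $|\log\langle y,A_nx\rangle-\sigma(A_{n-\theta_n},x)|\le CZ_n$ on $\{\theta_n\le n\}$.
\end{itemize}
If $\mu$ has an $H$-moment with $H$ admissible, then $\E H(\varepsilon Z)<\infty$ for some $\varepsilon>0$. If $\mu$ has a moment of order $q\le1$, then $\E Z^q<\infty$. The same holds for $\tilde\mu$ and $Z_n$.
\end{Lemma}

\noindent{\bf Proof.} If $g\in G_a$ and $u,w$ are non-negative vectors, then
$$a^{-1}\|u\|\,\|w\|\le\langle u,gw\rangle\le a\|u\|\,\|w\|\,.$$
For $(i)$, take $w=A_{\theta-r_0}x$ and $u=d\,(Y_n\cdots Y_{\theta+1})^te$, whose norm is $d\|Y_n\cdots Y_{\theta+1}e\|$. For $(iii)$, take $w=A_{n-\theta_n}x$ and $u=(Y_n\cdots Y_{n-\theta_n+r_0+1})^ty$. In both cases, conclude with the bound $|\sigma(g,\cdot)|\le\ell(g)$. That bound also gives $(ii)$ when $n<\theta$, and $(i)$ gives it when $n\ge\theta$.

Since $u^{-1}\log H(u)$ is non-increasing, $H(u+u')\le H(u)H(u')$. Let $X=\sum_{i=1}^{r_0}(1+\ell(Y_i))$. Then $\E H(X)<\infty$ and, for $\varepsilon\le1$,
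$$\E H(\varepsilon Z)\le\E H(X)\sum_{k\ge0}\Big(\E\big[H(\varepsilon X){\bf 1}_{\{A_{r_0}\notin G_a\}}\big]\Big)^k\,.$$
By dominated convergence, the ratio of this series is less than 1 for small $\varepsilon$. The claim on $Z^q$ follows from the subadditivity of $u^q$ and Wald's identity. The proof for $Z_n$ is identical. \hfill$\square$

\section{A coupling theorem for cocycles}\label{section-coupling}

In this section ${\mathcal G}$ and ${\mathcal X}$ are standard Borel spaces, $\mu$ is a probability on ${\mathcal G}$, and $(g,x)\mapsto g\cdot x\in{\mathcal X}$ and $(g,x)\mapsto\sigma(g,x)\in\R$ are arbitrary measurable maps. Given iid variables $(Y_k)$ with law $\mu$, we set
$$W_0=x\,,\qquad W_k=Y_k\cdot W_{k-1}\,,\qquad S_k(x)=\sum_{i=1}^k\sigma(Y_i,W_{i-1})\,.$$
Our assumption is a uniform quasi-power condition, in the spirit of Hwang \cite{Hwang}.

\begin{Definition}
Let $M\ge1$ and $r\in(0,1]$. Condition ${\rm QP}(M,r)$ holds if there are a holomorphic function $\Lambda$ on $\{|z|<r\}$, real on the real axis, and a function $h$ such that
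$$|\Lambda(z)|\le M|z|^2\,,\qquad s^2:=\Lambda''(0)\ge1/M\,,\qquad|h|\le M\,,$$
and, for all $k\ge1$, $x\in{\mathcal X}$ and $|z|<r$,
$$\big|\E(\e^{zS_k(x)})-\e^{k\Lambda(z)}h(x,z)\big|\le M\e^{-k/M}\,.$$
\end{Definition}

\begin{Theorem}\label{coupling}
Assume ${\rm QP}(M,r)$. There are $c,C>0$, depending only on $M$, such that for all $n\ge2$ and $x\in{\mathcal X}$ one can construct $(Y_k)_{k\le n}$ and a standard Brownian motion $B$ on the same space, with
$$\E\exp\Big(cr\max_{k\le n}|S_k(x)-sB_k|\Big)\le(n/r)^C\,.$$
Their joint law may be chosen measurable in $x$.
\end{Theorem}

\begin{Corollary}\label{all-n}
Assume ${\rm QP}(M,r)$. There are $c,C>0$ such that for every $x\in{\mathcal X}$ one can construct $(Y_k)_{k\ge1}$ and $B$ so that $\E\exp(c\max_{k\le n}|S_k(x)-sB_k|)\le n^C$ for all $n\ge2$.
\end{Corollary}

\noindent{\bf Proof.} Cut the time axis into consecutive stretches of lengths $n_j=2^{2^j}$, $j\ge0$. On each of them, apply the theorem conditionally on the past, starting from the current state of $(W_k)$, and concatenate the Brownian paths. If $j$ is the least index with $n_j\ge n$, the expectation is at most $\prod_{i\le j}(n_i/r)^C$, and $\prod_{i\le j}n_i\le n^4$. \hfill$\square$

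\subsection{Normalization and smooth laws}

Until the end of Section \ref{section-coupling}, constants depend only on $M$. Put $\delta=10^{-3}$, $A=48M^2/\delta$ and $\tau=A/r$. The function $\tau^2s^{-2}\Lambda(z/\tau)$ is holomorphic and bounded by $M^2|z|^2$ on $\{|z|<A\}$. From now on we call it $\Lambda$, and we replace $\sigma$ by $\sigma/\tau$ and $h(x,z)$ by $h(x,z/\tau)$. Cauchy's inequality on circles of radius $A/2$ gives
\begin{equation}\label{normal}
\Lambda(0)=\Lambda'(0)=0\,,\qquad\Lambda''(0)=1\,,\qquad|\Lambda'''(z)|\le\delta\quad\mbox{for }|z|\le2\,.
\end{equation}
In particular $\Lambda(t)\ge0$ and ${\rm Re}\,\Lambda(it)\le0$ for $t\in[-1,1]$.

Let $K$ be a large constant. The block length $b$ is the least integer such that
$$m:=bs^2/\tau^2\ge K\log(n/r)\,.$$
Since $s^2\le2M$, we have $s^2/\tau^2\le1/M$. Hence $m\le K\log(n/r)+1$ and $b/M\ge m$. Moreover $n\le\e^{m/K}$ and $b\le\e^{Cm}$. Our assumption now implies, for $t\in[-1,1]$,
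\begin{gather}
\label{qp}\big|\E(\e^{itS_{2b}(x)})-\e^{m\Lambda(it)}\,\E(\e^{itS_b(x)})\big|\le2M\e^{-m}\,,\\
\label{laplace}\E(\e^{tS_k(x)})\le2M\e^{(k/b)m\Lambda(t)}\,.
\end{gather}

The function $\e^{L\Lambda(it)}$ need not be a characteristic function. The next lemma, proved in Section \ref{technical}, provides a substitute. We write $\hat f(t)=\int\e^{itu}f(u)\,du$.

\begin{Lemma}\label{smooth}
Let $\Lambda$ be holomorphic near $\{|z|\le2\}$, real on the real axis, and satisfy \eqref{normal}. There are absolute constants $L_0,c,C$ and, for $L\ge L_0$, probability densities $p_L$ supported by $[-L/4,L/4]$, such that
\begin{itemize}
\item[$(i)$] $\int_{-1}^1|\hat p_L(t)-\e^{L\Lambda(it)}|^2\,dt\le\e^{-cL}$;
\item[$(ii)$] $\|p_L*p_L-p_{2L}\|_1\le\e^{-cL}$;
\item[$(iii)$] $\int\e^{u^2/(4L)}p_L(u)\,du\le C$;
\item[$(iv)$] if $U,U'$ are independent with density $p_L$, there is a standard normal variable $\Gamma$, which is a function of $(U,U')$ and is independent of $U+U'$, such that
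$$|U-U'-\sqrt{2L}\,\Gamma|\le C\big(1+\Gamma^2+(U^2+U'^2)/L\big)\,.$$
\end{itemize}
\end{Lemma}

\subsection{Replacing the block sums by iid variables}

\begin{Proposition}\label{replace}
Let $\xi_1,\ldots,\xi_n$ be iid with density $p_m$. If $K$ is large enough, one can construct on an extension of the space, measurably in $x$, iid variables $(Y_k)_{k\le nb}$ with law $\mu$ such that
$$\E\exp\Big(c\max_{k\le n}\Big|S_{kb}(x)-\sum_{i\le k}\xi_i\Big|\Big)\le\e^{Cm}\,.$$
\end{Proposition}

\noindent{\bf Proof.} For a block ${\bf g}\in{\mathcal G}^b$, write ${\bf g}\cdot x$ and $S({\bf g},x)$ for the final state and the sum that it produces from $x$.

\medskip

{\it Step 1. The noise.} Let $N$ have law ${\mathcal N}(0,m)$ and be independent of $S_b(x)$. Put $\Theta=S_b(x)+N$ and let $\chi_x$ be the law of $\Theta{\bf 1}_{\{|\Theta|\le m\}}$. Define two probabilities by
$$\alpha_x(d\vartheta,d\xi)=\chi_x(d\vartheta)\,p_m(\xi)\,d\xi\,,\qquad\beta_x(d{\bf g},d\vartheta')=\mu^{\otimes b}(d{\bf g})\,\chi_{{\bf g}\cdot x}(d\vartheta')\,.$$
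We claim that, for every $x$, the law of $\vartheta+\xi$ under $\alpha_x$ and the law of $S({\bf g},x)+\vartheta'$ under $\beta_x$ are at total variation distance at most $\varepsilon:=\e^{-c_1m}$, for some constant $c_1\in(0,1)$.

By \eqref{laplace} with $t=\pm1/2$, we have $\P(|\Theta|>m)\le4M\e^{-m/5}$ for every $x$, so the truncation may be ignored. The two laws then become those of
$$S_b(x)+N+\xi\qquad\mbox{and}\qquad S_{2b}(x)+N\,,$$
with independent terms. By \eqref{qp}, their characteristic functions differ by at most $|\hat p_m(t)-\e^{m\Lambda(it)}|+2M\e^{-m}$ when $|t|\le1$. When $|t|>1$ they differ by at most $2\e^{-mt^2/2}$. By Lemma \ref{smooth}$(i)$ and Plancherel's theorem, the two densities are at $L^2$ distance at most $C\e^{-cm}$. By \eqref{laplace}, both give mass at most $C\e^{-cm}$ to the complement of $[-3m,3m]$. The Cauchy-Schwarz inequality on that interval proves the claim.

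\medskip

{\it Step 2. One exchange.} Take the common part of the two laws of the claim and scale it down to mass $1-\varepsilon$. Given the common value of the two sums, draw $(\vartheta,\xi)$ and $({\bf g},\vartheta')$ from their conditional laws under $\alpha_x$ and $\beta_x$. This gives a measure $\pi_x$ of mass $1-\varepsilon$, with marginals $\alpha_x'\le\alpha_x$ and $\beta_x'\le\beta_x$, carried by the set where
\begin{equation}\label{exchange}
\vartheta+\xi=S({\bf g},x)+\vartheta'\,.
\end{equation}
Disintegrate $(1-\sqrt\varepsilon)\pi_x$ as $\alpha_x(d\vartheta,d\xi)R_x(\vartheta,\xi;d{\bf g},d\vartheta')$, where $R_x$ is a sub-Markov kernel. Put
$$\eta=1-(1-\varepsilon)(1-\sqrt\varepsilon)\in[\sqrt\varepsilon,2\sqrt\varepsilon]\,,\qquad\beta_x^*=\frac{\sqrt\varepsilon\,\beta_x+(1-\sqrt\varepsilon)(\beta_x-\beta_x')}\eta\,.$$
Then $\beta_x^*$ is a probability. The factor $1-\sqrt\varepsilon$ was inserted in order to have
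\begin{equation}\label{restart}
\beta_x^*(f)\le\beta_x(f)+\sqrt\varepsilon\qquad\mbox{whenever }0\le f\le1\,.
\end{equation}
Since the spaces are standard Borel, the densities and disintegrations used here have versions that are jointly measurable in $x$.

Given $(x,\vartheta,\xi)$, we draw $({\bf g},\vartheta')$ from $R_x(\vartheta,\xi;\cdot)$. With the missing probability we declare a \emph{failure} and draw $({\bf g},\vartheta')$ from $\beta_x^*$. If $(\vartheta,\xi)$ has law $\alpha_x$, then the output has law exactly $\beta_x$ and the probability of failure is $\eta$. When there is no failure, \eqref{exchange} holds.

\medskip

{\it Step 3. Iteration.} Let $x_0=x$ and let $\Theta_0$ have law $\chi_x$, independently of $(\xi_k)$. At step $k$, apply the above rule to $(x_{k-1},\Theta_{k-1},\xi_k)$, with fresh randomness. Call the output $({\bf Y}_k,\Theta_k)$ and put $x_k={\bf Y}_k\cdot x_{k-1}$.

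By induction, the blocks ${\bf Y}_1,\ldots,{\bf Y}_k$ are iid with law $\mu^{\otimes b}$ and, given these blocks, $\Theta_k$ has law $\chi_{x_k}$. Indeed, $\xi_{k+1}$ is independent of all that has been built up to step $k$. So, given the first $k$ blocks, $(\Theta_k,\xi_{k+1})$ has law $\alpha_{x_k}$, and hence $({\bf Y}_{k+1},\Theta_{k+1})$ has law $\beta_{x_k}$. This defines $(Y_k)_{k\le nb}$, and shows that each step fails with probability $\eta$.

Let $f(y,\vartheta)$ be the probability that the Markov chain $(x_k,\Theta_k)$, started at $(y,\vartheta)$, has a failure within $n$ steps. We have just seen that $\int f(y,\cdot)\,d\chi_y\le n\eta$ for every $y$. Given the past and a failure at step $k$, the pair $({\bf Y}_k,\Theta_k)$ has law $\beta^*_{x_{k-1}}$. By \eqref{restart}, the conditional probability of a further failure up to time $n$ is therefore at most $n\eta+\sqrt\varepsilon$. Hence the set $F\subset\{1,\ldots,n\}$ of failures satisfies
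\begin{equation}\label{failures}
\P(|F|\ge j)\le(3n\sqrt\varepsilon)^j\qquad\forall j\ge0\,.
\end{equation}

\medskip

{\it Step 4. The error.} Put $X_k=S_{kb}(x)-S_{(k-1)b}(x)$. For $k\notin F$ we have $X_k-\xi_k=\Theta_{k-1}-\Theta_k$. Since $|\Theta_k|\le m$ and $|\xi_k|\le m$,
$$\max_{k\le n}\Big|S_{kb}(x)-\sum_{i\le k}\xi_i\Big|\le2m+\sum_{k\in F}(|X_k|+3m)\,.$$
By \eqref{laplace}, $\E(\e^{|X_k|}\,|\,{\bf Y}_1,\ldots,{\bf Y}_{k-1})\le4M\e^m\le\e^{2m}$. Take $c=c_1/40$. By Jensen's inequality, for every deterministic set $I$,
$$\E\exp\Big(2c\sum_{k\in I}(|X_k|+3m)\Big)\le\e^{10cm|I|}\,.$$
Summing over the possible values of $F$, and using the Cauchy-Schwarz inequality and \eqref{failures}, we obtain
$$\E\exp\Big(c\sum_{k\in F}(|X_k|+3m)\Big)\le\sum_{j\ge0}n^j(3n\sqrt\varepsilon)^{j/2}\e^{5cmj}=\sum_{j\ge0}\big(\sqrt3\,n^{3/2}\e^{-c_1m/8}\big)^j\,.$$
This is at most 2 when $K$ is large. \hfill$\square$

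\subsection{The dyadic scheme}

The variables $\xi_i$ have variance of order $m$, so a direct use of the theorem of \cite{KMT} would lose a factor $\sqrt m$. We run the dyadic construction again, using Lemma \ref{smooth}.

\begin{Proposition}\label{dyadic}
If $K$ is large enough, one can construct iid variables $(\xi_i)$ with density $p_m$ and iid variables $(V_i)$ with law ${\mathcal N}(0,m)$ such that
$$\E\exp\Big(c\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-V_i)\Big|\Big)\le\e^{Cm}\,.$$
\end{Proposition}

\noindent{\bf Proof.} Let $J$ be the least integer with $2^J\ge(n+1)^2$, so that $J\le Cm$. For a dyadic interval $I\subset\{1,\ldots,2^J\}$, put $L_I=m|I|$ and denote its left and right halves by $I'$ and $I''$.

Start from iid variables $U_{\{i\}}=\xi_i$ with density $p_m$, and go up. Let $\Gamma_I$ be the variable attached to $(U_{I'},U_{I''})$ by Lemma \ref{smooth}$(iv)$. From the sum $U_{I'}+U_{I''}$ and a fresh uniform variable, build by maximal coupling a variable $U_I$ with density $p_{L_I}$. Then $\Gamma_I$ is independent of $U_I$, and variables attached to disjoint intervals are independent. By induction on the level, all the $\Gamma_I$ are independent.

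For the largest interval, let $V_I$ have law ${\mathcal N}(0,L_I)$ and be independent of all the above. Go down by setting
$$V_{I'}=\tfrac12(V_I+\sqrt{L_I}\,\Gamma_I)\,,\qquad V_{I''}=\tfrac12(V_I-\sqrt{L_I}\,\Gamma_I)\,.$$
The variables $V_i=V_{\{i\}}$ are iid with law ${\mathcal N}(0,m)$, and $V_I=\sum_{i\in I}V_i$.

\medskip

Put $w_I=U_I-U_{I'}-U_{I''}$, and call $I$ \emph{bad} if $w_I\ne0$. We have $|w_I|\le L_I/2$ and, by Lemma \ref{smooth}$(ii)$, $\P(I\mbox{ is bad})\le\e^{-2c_2L_I}$ for some $c_2>0$. Let $D$ be the sum of the $L_I$ over the maximal bad intervals. These intervals are disjoint. Summing over all families of disjoint intervals, we get, for $K$ large,
\begin{equation}\label{D}
\E(\e^{c_2D})\le\prod_{|I|\ge2}(1+\e^{-c_2L_I})\le\exp(2^J\e^{-c_2m})\le2\,.
\end{equation}
Along any chain of nested intervals, $\sum|w_I|\le D$. Over any family of disjoint intervals, $\sum_I|U_I-\sum_{i\in I}\xi_i|\le D$. To see this, split each $I$ repeatedly until a singleton or a bad interval $I^*$ is reached; each such $I^*$ contributes at most $L_{I^*}/2$.

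\medskip

Put $\Delta_I=U_I-V_I$ and $\rho_I=U_{I'}-U_{I''}-\sqrt{L_I}\,\Gamma_I$. Then
\begin{equation}\label{recursion}
\Delta_{I'}=\tfrac12(\Delta_I-w_I+\rho_I)\,,\qquad\Delta_{I''}=\tfrac12(\Delta_I-w_I-\rho_I)\,.
\end{equation}
Fix $k\le n$. Let $I_0\subset\cdots\subset I_J$ be the dyadic intervals containing $k+1$, and put $\bar I_j=I_{j+1}\setminus I_j$. By \eqref{recursion},
$$|\Delta_{\bar I_j}|\le\sum_{i>j}2^{j-i}(|w_{I_i}|+|\rho_{I_i}|)+2^{j-J}|\Delta_{I_J}|\,.$$
The set $\{1,\ldots,k\}$ is a disjoint union of some of the $\bar I_j$, and $k\le2^{J/2}$. Hence
$$\Big|\sum_{i\le k}(\xi_i-V_i)\Big|\le2D+\sum_{j=1}^J|\rho_{I_j}|+2^{-J/2}|\Delta_{I_J}|\,.$$
Write $u_j=U_{I_j}/\sqrt{2^jm}$ and $\bar u_j=U_{\bar I_j}/\sqrt{2^jm}$. The last term is at most $m+u_J^2+V_{I_J}^2/L_{I_J}$, and Lemma \ref{smooth}$(iv)$ gives
$$|\rho_{I_{j+1}}|\le C(1+\Gamma_{I_{j+1}}^2+u_j^2+\bar u_j^2)\,.$$
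Moreover $u_{j+1}=(u_j+\bar u_j)/\sqrt2+w_{I_{j+1}}/\sqrt{L_{I_{j+1}}}$ and $w_I^2/L_I\le|w_I|$. The triangle inequality for the Euclidean norm then yields $\sum_{j\le J}u_j^2\le C(\Sigma_1+D)$, where $\Sigma_1=u_0^2+\sum_{j<J}\bar u_j^2$. Altogether,
$$\Big|\sum_{i\le k}(\xi_i-V_i)\Big|\le C(m+D+\Sigma_1+\Sigma_2)\,,\qquad\Sigma_2=\frac{V_{I_J}^2}{L_{I_J}}+\sum_{j=1}^J\Gamma_{I_j}^2\,.$$
Each of $\Sigma_1$ and $\Sigma_2$ is a sum of $J+1$ independent terms. By Lemma \ref{smooth}$(iii)$, $\E(\e^{\Sigma_i/4})\le C^{J+1}\le\e^{Cm}$. We conclude by \eqref{D}, H\"older's inequality and a summation over $k\le n\le\e^m$. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{coupling}.} Take $(\xi_i)$ and $(V_i)$ from Proposition \ref{dyadic}, and build $(Y_k)$ by Proposition \ref{replace}. Using independent Brownian bridges, build a standard Brownian motion $\tilde B$ with $\tilde B_{im}-\tilde B_{(i-1)m}=V_i$. By \eqref{laplace},
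$$\E\exp\Big(\max_{k<n}\max_{i\le b}|S_{kb+i}(x)-S_{kb}(x)|\Big)\le4Mnb\,\e^m\le\e^{Cm}\,.$$
The same bound holds for the increments $\tilde B_{km+im/b}-\tilde B_{km}$. By H\"older's inequality,
$$\E\exp\Big(c\max_{k\le nb}|S_k(x)-\tilde B_{km/b}|\Big)\le\e^{Cm}\le(n/r)^{C'}\,.$$
It remains to undo the normalization. Since $m/b=s^2/\tau^2$ and $\tau=A/r$, the Brownian motion $B_t=(\tau/s)\tilde B_{ts^2/\tau^2}$ has the required property. \hfill$\square$

\section{The almost sure invariance principle}

We return to positive matrices, with $\lambda_\mu$ and $s$ as in Proposition \ref{known}. Given a standard Brownian motion $B$ defined on the same space as $(Y_k)$, put
$${\mathcal E}_n=\max_{k\le n}\,\sup_{x\in S^+}|\sigma(A_k,x)-k\lambda_\mu-sB_k|\,.$$
Because of the supremum over $x$, ${\mathcal E}_n$ also bounds the error for $\log\|A_k\|$, $\log v(A_k)$, $\log\kappa(A_k)$ and $\sigma(A_k,W_0)$.

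\begin{Theorem}\label{KMT-expo}
Let $\mu$ be strictly contracting, with an exponential moment of order $1$. There are $c,C>0$ and a construction of $(Y_k)$ and $B$ such that
$$\P({\mathcal E}_n\ge C\log n+u)\le\e^{-cu}\qquad\forall n\ge2,\ \forall u\ge0\,.$$
In particular, ${\mathcal E}_n=O(\log n)$ almost surely.
\end{Theorem}

\begin{Theorem}\label{KMT-H}
Let $H$ be admissible, and let $\mu$ be strictly contracting with an $H$-moment. There is a construction of $(Y_k)$ and $B$ such that
$${\mathcal E}_n=O(H^{-1}(n))\qquad\mbox{$\P$-a.s.}$$
If $\tilde\mu$ also has an $H$-moment then, for the same construction,
$$\sup_{x,y\in S^+}|\log\langle y,A_nx\rangle-n\lambda_\mu-sB_n|=O(H^{-1}(n))\qquad\mbox{$\P$-a.s.}$$
\end{Theorem}

\noindent{\bf Remark.} With $H(u)=\e^{\delta u^\gamma}$, the rate $(\log n)^{2+1/\gamma}$ in Theorems 6.3 and 6.4 of \cite{CDM} becomes $(\log n)^{1/\gamma}$. The rate $o(n^{1/p})$ of \cite{CDM} is also a special case. Indeed, a moment of order $p>2$ implies an $H$-moment for $H(u)=(1+u)^p\e^{f(u)}$, where $f$ is concave, vanishes at 0 and increases to infinity slowly enough.

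\medskip

For a general $H$ we truncate and apply Theorem \ref{coupling} with a small radius $r$, as is usually done with Sakhanenko's inequality \cite{Sakhanenko} in the independent case. Let $\mu_T=\mu(\,\cdot\,|\,\ell\le T)$ and $\mu_\infty=\mu$.

\begin{Proposition}\label{spectral}
Let $\mu$ be strictly contracting with an $H$-moment, $H$ being admissible, and assume that $s>0$.
\begin{itemize}
\item[$(i)$] There are $M,c,C$ with the following property. For every large finite $T$ there is $\lambda_T$ such that, under $\mu_T$, $\sigma-\lambda_T$ satisfies ${\rm QP}(M,r_T)$ with $r_T=cT^{-1}\log H(T)$. Denoting by $s_T^2$ the corresponding variance,
\begin{equation}\label{bias}
|\lambda_T-\lambda_\mu|\le CT/H(T)\,,\qquad|s_T^2-s^2|\le CT^2/H(T)\,.
\end{equation}
\item[$(ii)$] If $\mu$ has an exponential moment of order $1$ then, under $\mu$, $\sigma-\lambda_\mu$ satisfies ${\rm QP}(M,r)$ for some $M$ and $r$, with variance $s^2$.
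\end{itemize}
\end{Proposition}

\noindent{\bf Proof.} Let ${\mathcal B}$ be the Banach algebra of complex Lipschitz functions on $(S^+,{\bf d})$, with norm $\|f\|_\infty+{\rm Lip}(f)$. By Proposition \ref{hennion}, composition with $x\mapsto g\cdot x$ does not increase the norm. Treating separately ${\bf d}(x,y)\le1/2$ and ${\bf d}(x,y)>1/2$, we also see that, for every $C^1$ function $F$,
\begin{equation}\label{composition}
\|F(\sigma(g,\cdot))\|_{\mathcal B}\le5\max_{|u|\le\ell(g)}(|F(u)|+|F'(u)|)\,.
\end{equation}
Define
$$P_{T,z}f(x)=\int\e^{z\sigma(g,x)}f(g\cdot x)\,d\mu_T(g)\,,\qquad P_T^{(j)}f(x)=\int\sigma(g,x)^jf(g\cdot x)\,d\mu_T(g)\,,$$
and $P=P_{\infty,0}$. We have ${\rm Lip}(P^kf)\le\E({\bf c}(A_k)){\rm Lip}(f)$, and $\E({\bf c}(A_k))$ decays geometrically. As ${\bf d}\le1$, $P^k$ converges geometrically in norm to the projection $f\mapsto\nu(f)1$.

By perturbation theory \cite[Chapter VII]{Kato}, there are $\rho<1$, a ball ${\mathcal U}$ of operators centered at $P$, and bounded holomorphic maps $\phi$ and $\Pi$ on ${\mathcal U}$ such that
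\begin{equation}\label{kato}
\|Q^k-\e^{k\phi(Q)}\Pi(Q)\|\le C\rho^k\qquad\forall Q\in{\mathcal U},\ \forall k\ge1\,.
\end{equation}
Here $\e^{\phi(Q)}$ is the leading eigenvalue and $\Pi(Q)$ is its projection. The number $\phi(Q)$ is real if $Q$ preserves real functions, and it vanishes if $Q1=1$. Shrinking ${\mathcal U}$, we may assume that the first three derivatives of $\phi$ are bounded. For large $T\le\infty$, put
$$\lambda_T=D\phi(P_T^{(0)})P_T^{(1)}\,,\qquad s_T^2=D^2\phi(P_T^{(0)})(P_T^{(1)},P_T^{(1)})+D\phi(P_T^{(0)})P_T^{(2)}\,.$$

By \eqref{composition} and dominated convergence, $P_{\infty,it}=P+itP_\infty^{(1)}-\frac{t^2}2P_\infty^{(2)}+o(t^2)$ for real $t$. Hence $\phi(P_{\infty,it})=i\lambda_\infty t-s_\infty^2t^2/2+o(t^2)$. By \eqref{kato}, $(\sigma(A_n,x)-n\lambda_\infty)/\sqrt n$ converges in law to ${\mathcal N}(0,s_\infty^2)$, so that $\lambda_\infty=\lambda_\mu$ and $s_\infty^2=s^2$. For $j\le2$ and large $T$, \eqref{composition} gives
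$$\|P_T^{(j)}-P_\infty^{(j)}\|\le C\int_{\{\ell>T\}}(1+\ell)^j\,d\mu\le CT^j/H(T)\,,$$
and \eqref{bias} follows.

Let $p>2$ be as in the definition of admissibility and take $c\le1-2/p$. If $u\le T$, then $r_Tu\le c\log H(u)$, so $(1+u)^2\e^{r_Tu}\le CH(u)$. The map $z\mapsto P_{T,z}$ is entire and, by \eqref{composition}, its first two derivatives are bounded on $\{|z|<r_T\}$, uniformly in $T$. Since $r_T\le c\log H(1)$, it maps this disc into ${\mathcal U}$ when $c$ is small and $T$ is large. There, the function
$$\Lambda_T(z)=\phi(P_{T,z})-\lambda_Tz$$
has a uniformly bounded second derivative, with $\Lambda_T(0)=\Lambda_T'(0)=0$ and $\Lambda_T''(0)=s_T^2\ge s^2/2$. Under $\mu_T$, the Laplace transform of $\sigma(A_k,x)-k\lambda_T$ is $\e^{-k\lambda_Tz}P_{T,z}^k1(x)$. So $(i)$ follows from \eqref{kato}, with $h(x,z)=\Pi(P_{T,z})1(x)$, once $c$ is so small that $\e^{|\lambda_T|r_T}\le\rho^{-1/2}$.

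For $(ii)$, the same argument applies with $T=\infty$ on a small fixed disc. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{KMT-expo}.} By Lemma \ref{blocks}$(ii)$,
\begin{equation}\label{reduce}
{\mathcal E}_n\le\max_{k\le n}|\sigma(A_k,e)-k\lambda_\mu-sB_k|+CZ\,,
\end{equation}
and $\E(\e^{\varepsilon Z})<\infty$ for some $\varepsilon>0$. If $s>0$, Proposition \ref{spectral}$(ii)$ and Corollary \ref{all-n} give $\E(\e^{c{\mathcal E}_n})\le n^C$. If $s=0$, then ${\mathcal E}_n\le CZ$ by Proposition \ref{known}$(i)$, and the same bound holds. Markov's inequality and the Borel-Cantelli lemma end the proof. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{KMT-H}.} For the first claim we may again assume that $s>0$. Fix a large $j_0$ and cut the time axis into consecutive stretches of lengths $n_j=\lceil H(2^j)\rceil$, $j\ge j_0$. On the stretch of index $j$, put $T=2^j$. Conditionally on the past, apply Theorem \ref{coupling} to $\mu_T$ and $\sigma-\lambda_T$, starting from the current value of $A_k\cdot e$. Then replace each of the $n_j$ matrices so obtained, independently with probability $\mu(\ell>T)$, by a sample of $\mu(\,\cdot\,|\,\ell>T)$. The resulting sequence $(Y_k)$ is iid with law $\mu$, and the Brownian paths concatenate into a Brownian motion $B$.

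Since $H(2u)\ge4H(u)$ for large $u$, we have $\sum_j1/n_j<\infty$ and
$$\sum_jn_j\,\mu(\ell>2^j)\le C\int H(\ell)\,d\mu<\infty\,.$$
So, almost surely, only finitely many matrices are replaced.

Three errors remain on the stretch of index $j$. First, $r_T\ge c2^{-j}\log n_j\ge1/n_j$. By Theorem \ref{coupling} and Markov's inequality, the coupling error is therefore at most $C2^j$, outside an event of probability at most $1/n_j$. Next, by \eqref{bias}, changing $\lambda_T$ into $\lambda_\mu$ costs at most $C2^j$. Finally, outside an event of probability at most $1/n_j$, the Brownian increments on the stretch are bounded by $\sqrt{n_j}\log n_j$. Changing $s_T$ into $s$ then costs at most $C4^jn_j^{-1/2}\log n_j$, which is $O(2^j)$ because $2^j\le Cn_j^{1/p}$ with $p>2$.

By the Borel-Cantelli lemma and \eqref{reduce}, almost surely ${\mathcal E}_n=O(2^j)$ for $n$ in the stretch of index $j$. For such $n$ and $j>j_0$, we have $n\ge H(2^{j-1})$, that is $2^j\le2H^{-1}(n)$.

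\medskip

Assume now that $\tilde\mu$ has an $H$-moment. By Lemma \ref{blocks}, for small $\varepsilon$,
$$\sum_n\P(\varepsilon Z_n>H^{-1}(n))\le\E H(\varepsilon Z_1)<\infty\,.$$
Hence $\theta_n\le Z_n=O(H^{-1}(n))=o(n)$ almost surely. Apply Lemma \ref{blocks}$(iii)$ to $y$ and to $e$, and note that $\langle e,A_nx\rangle=\|A_nx\|/d$. For large $n$ this gives $|\log\langle y,A_nx\rangle-\sigma(A_n,x)|\le CZ_n$ for all $x,y\in S^+$, which proves the second claim. \hfill$\square$

\medskip

The rate $\log n$ cannot be improved, even for bounded cocycles.

\begin{Proposition}
Let $\mu$ be strictly contracting, with $\ell$ essentially bounded and $s>0$. For every joint construction of $(Y_k)$ and $B$, $\liminf_n{\mathcal E}_n/\log n>0$ almost surely.
\end{Proposition}

\noindent{\bf Proof.} This is the classical Erd\H os-R\'enyi argument. The increments of $\sigma(A_k,e)-k\lambda_\mu$ are bounded by some $C$. Let $k=[\varepsilon\log n]$. By the Borel-Cantelli lemma, for all large $n$, one of the $[n/k]$ independent variables $B_{ik}-B_{(i-1)k}$ exceeds $\sqrt{k\log n}$. Then
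$$2{\mathcal E}_n\ge s\sqrt{k\log n}-Ck\sim(s\sqrt\varepsilon-C\varepsilon)\log n\,,$$
and it suffices to take $\varepsilon$ small. \hfill$\square$

\medskip

\noindent{\bf Remark.} The moment condition in Theorem \ref{KMT-H} cannot be weakened in general. If all the entries of $Y_k$ equal $\e^{X_k}/d$, then $\sigma(A_n,x)=X_1+\cdots+X_n$ and $\ell(Y_k)=|X_k|$. The bound ${\mathcal E}_n=O(H^{-1}(n))$ forces $X_n=O(H^{-1}(n))$, hence $\E H(\varepsilon|X_1|)<\infty$ for some $\varepsilon>0$. This is our assumption for the admissible function $H(\varepsilon\,\cdot)$, which gives the same rate.

\section{The Berry-Esseen theorem}

\begin{Theorem}\label{BE}
Let $p\in(2,3]$. Let $\mu$ be strictly contracting with a moment of order $p$, and assume that $s>0$. The bound
\begin{equation}\label{BE-bound}
\sup_{t\in\R}\big|\P(X_n-n\lambda_\mu\le t\sqrt n)-\Phi(t/s)\big|=O(n^{1-p/2})
\end{equation}
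holds for $X_n=\log\kappa(A_n)$ and for $X_n=\log v(A_n)$. If $\tilde\mu$ has a moment of order $p-2$, it also holds for $X_n=\log\langle y,A_nx\rangle$, uniformly in $x,y\in S^+$. When $p=3$, this condition on $\tilde\mu$ is necessary.
\end{Theorem}

\noindent{\bf Proof.} For $\kappa$ and $v$, put $j=\theta$, $R=CZ$ and $A'=Y_n\cdots Y_{\theta+1}$. For the coefficients, put $j=\theta+\theta_n$, $R=C(Z+Z_n)$ and $A'=Y_{n-\theta_n}\cdots Y_{\theta+1}$. The event $\{j>n/2\}$ has exponentially small probability. On its complement, Lemma \ref{blocks} gives $|X_n-\sigma(A',e)|\le R$.

On that complement, condition on $\theta$ (and on $\theta_n$ in the second case) and on the $j$ factors of $A_n$ that do not appear in $A'$. Then $R$ is fixed and $A'$ has the law of $A_{n-j}$. By Proposition \ref{known}$(ii)$, up to an error $O(n^{1-p/2})$, the conditional probability of $\{X_n-n\lambda_\mu\le t\sqrt n\}$ lies between the two numbers
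$$\Phi\Big(\frac{t\sqrt n+j\lambda_\mu\pm R}{s\sqrt{n-j}}\Big)\,.$$
Since $j\le R$, both differ from $\Phi(t/s)$ by at most $C\min(1,R/\sqrt n)\le CR^{p-2}n^{1-p/2}$. By Lemma \ref{blocks}, $\E(R^{p-2})$ is bounded, and \eqref{BE-bound} follows.

\medskip

Let now $p=3$, and suppose that $\tilde\mu$ has no moment of order 1. Since $\|g^t\|\le d\|g\|$, there is a vector $e_i$ of the canonical basis such that $\zeta=\log\|Y_1^te_i\|$ satisfies $\E\zeta^+<\infty$ and $\E\zeta^-=\infty$. We have $\langle e_i,A_nx\rangle\le\|Y_n^te_i\|\,\|A_{n-1}x\|$. By independence and Proposition \ref{known}$(ii)$,
$$\sqrt n\,\Big(\P(\log\langle e_i,A_nx\rangle\le n\lambda_\mu)-\frac12\Big)\ge\sqrt n\;\E\Big(\Phi\Big(\frac{\lambda_\mu-\zeta}{s\sqrt{n-1}}\Big)-\frac12\Big)-C\,.$$
The right-hand side tends to $+\infty$ by Fatou's lemma, so \eqref{BE-bound} fails. \hfill$\square$

\section{Generalization to invertible matrices}

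Section \ref{section-coupling} makes no use of positivity. Let $\mu$ be a strongly irreducible and proximal probability on $GL_d(\R)$ such that $\int\max(\|g\|,\|g^{-1}\|)^\varepsilon\,d\mu(g)<\infty$ for some $\varepsilon>0$, the norm being Euclidean. Let $\lambda_\mu$ be the top Lyapunov exponent and let $s^2$ be the variance in the CLT, which is positive by \cite[Theorem 4.11]{BQ}. In this setting the rate obtained in \cite{CDM-asip} is $O((\log n)^3)$, and $O((\log n)^2)$ when $\mu$ has compact support.

\begin{Theorem}
There are $c,C>0$ such that, for every unit vector $x$, one can construct $(Y_k)$ and a standard Brownian motion $B$ with
$$\P\Big(\max_{k\le n}\big|\log\|A_kx\|-k\lambda_\mu-sB_k\big|\ge C\log n+u\Big)\le\e^{-cu}\qquad\forall n\ge2,\ \forall u\ge0\,.$$
\end{Theorem}

\noindent{\bf Proof.} We use Le Page's theorem, see \cite[Part A, Chapter V]{BL}. On a space of H\"older functions on the projective space, the operators $P_{\infty,z}$ are holomorphic in $z$ near 0, and $P^k$ converges geometrically in norm to $f\mapsto\nu(f)1$. Hence \eqref{kato} holds. As in the proof of Proposition \ref{spectral}, $\sigma-\lambda_\mu$ satisfies ${\rm QP}(M,r)$ for some $M$ and $r$, and Corollary \ref{all-n} applies. \hfill$\square$

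\section{Technical results}\label{technical}

We first prove a variant of the quantile inequalities of \cite{KMT}.

\begin{Lemma}\label{quantile}
Let $\alpha\ge16$, $\beta>0$ and $\varepsilon>0$ satisfy $\varepsilon(\alpha+\beta)\le1/300$ and $\e^{-3\beta^2/8}\le\varepsilon$. Put $E(y)=\varepsilon(\alpha+y)(16+y)^2$. Let $F$ be the distribution function of an even density of the form $c_0\,\varphi\,\e^{\omega}{\bf 1}_{[-\beta,\beta]}$, where $|\omega(y)|\le E(|y|)$. Then, with an absolute constant $C$,
$$|\Phi^{-1}(F(y))-y|\le C\varepsilon(\alpha+|y|)(1+|y|)\qquad\mbox{for }|y|\le\beta/2\,.$$
\end{Lemma}

\noindent{\bf Proof.} By symmetry we may take $y\ge0$. Put $\bar\Phi=1-\Phi$ and $\bar F=1-F$. The Mills ratio $R=\bar\Phi/\varphi$ is decreasing, and $R(y)\le\min(4/3,1/y)$. Since $E'\le3E/(16+y)$, we have on $[0,\beta]$
$$RE'\le E/4\qquad\mbox{and}\qquad RE'\le67\varepsilon(\alpha+y)\le1/4\,.$$
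Let $\Psi_\pm=\bar\Phi\,\e^{\pm2E}$, so that $-\Psi_\pm'=\varphi\,\e^{\pm2E}(1\mp2RE')$. Using $1-u\ge\e^{-2u}$ on $[0,1/2]$, we get $-\Psi_-'\le\varphi\,\e^\omega\le-\Psi_+'$. Integrating from $y$ to $\beta$,
$$\Psi_-(y)-\Psi_-(\beta)\le\bar F(y)/c_0\le\Psi_+(y)\,.$$
For $y\le\beta/2$ we have $\Psi_-(\beta)/\Psi_-(y)\le\e^{-3\beta^2/8}\le\varepsilon$. Therefore $|\log(\bar F(y)/(c_0\bar\Phi(y)))|\le3E(y)$. The case $y=0$ gives $|\log c_0|\le3E(0)$, and so
$$|\log\bar F(y)-\log\bar\Phi(y)|\le6E(y)\,.$$
Let $y'=\Phi^{-1}(F(y))\ge0$. As $(-\log\bar\Phi)'(u)=1/R(u)\ge(1+u)/3$ for $u\ge0$, the left-hand side is at least $|y'-y|(1+y)/6$. \hfill$\square$

\medskip

\noindent{\bf Proof of Lemma \ref{smooth}.} We use the saddle point method, with $L$ large. Define the real function
$$q_L(x)=\frac1{2\pi i}\int_{-i}^{i}\e^{L\Lambda(z)-zx}\,dz\,.$$
It belongs to $L^2$, and $\hat q_L(t)=\e^{L\Lambda(it)}{\bf 1}_{\{|t|\le1\}}$. For real $a$ with $|a|\le1/3$, the path may be replaced by the broken line ${\mathcal C}_a$ through $-i$, $a-i$, $a+i$, $i$. By \eqref{normal}, ${\rm Re}\,\Lambda\le-2/5$ on the two horizontal pieces.

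\medskip

{\it The central part.} Let $x=Lu$ with $|u|\le1/4$. Let $a\in[-1/3,1/3]$ solve $\Lambda'(a)=u$, and put $I(u)=au-\Lambda(a)$. Then $a$ has the sign of $u$, $I(0)=I'(0)=0$ and $I''(u)=1/\Lambda''(a)$. Hence
\begin{equation}\label{rate}
|I''(u)-1|\le2\delta|u|\,,\qquad u^2/3\le I(u)\le u^2\,.
\end{equation}
The horizontal pieces of ${\mathcal C}_a$ contribute $O(\e^{-2L/5})=O(\e^{-LI(u)-L/3})$. On the vertical piece, the integrand is $\e^{-LI(u)}\e^{L\psi(t)}$, where
$$\psi(t)=\Lambda(a+it)-\Lambda(a)-itu\,,\qquad|\psi(t)+\Lambda''(a)t^2/2|\le\delta|t|^3\,.$$
Thus $|\e^{L\psi(t)}-\e^{-L\Lambda''(a)t^2/2}|\le L|t|^3\e^{-Lt^2/3}$, and
\begin{equation}\label{saddle}
q_L(x)=\frac{\e^{-LI(u)}}{\sqrt{2\pi L\Lambda''(a)}}\big(1+O(L^{-1/2})\big)\qquad\mbox{for }|x|\le L/4\,.
\end{equation}
In particular $q_L>0$ on $[-L/4,L/4]$.

\medskip

{\it The tails.} For $x\ge L/4$ we use ${\mathcal C}_{1/4}$, and for $x\le-L/4$ we use ${\mathcal C}_{-1/4}$. On the vertical piece, ${\rm Re}\,\Lambda\le1/32+\delta$. This gives
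\begin{equation}\label{tail}
|q_L(x)|\le\e^{-|x|/10}+\e^{-2L/5}/|x|\qquad\mbox{for }|x|\ge L/4\,.
\end{equation}
Since $|z|\ge1/4$ on ${\mathcal C}_{1/4}$, we also have, uniformly in $R\ge L/4$,
$$\int_{L/4}^Rq_L(x)\,dx=\frac1{2\pi i}\int_{{\mathcal C}_{1/4}}\e^{L\Lambda(z)}\,\frac{\e^{-zL/4}-\e^{-zR}}z\,dz=O(\e^{-L/40})\,,$$
and similarly on the negative side. By Dirichlet's theorem, $\int_{-R}^Rq_L\to1$ as $R\to\infty$. Hence $\int_{-L/4}^{L/4}q_L=1+O(\e^{-L/40})$.

\medskip

{\it Items $(i)$ to $(iii)$.} Let $p_L$ be the restriction of $q_L$ to $[-L/4,L/4]$, divided by its integral. By \eqref{tail}, $\|p_L-q_L\|_2=O(\e^{-L/40})$, which gives $(i)$. We have $\hat q_L^{\,2}=\hat q_{2L}$, and both $\hat p_L$ and $\hat q_L$ are bounded by 1. So $\|p_L*p_L-p_{2L}\|_2=O(\e^{-L/40})$. Both densities vanish outside $[-L/2,L/2]$, and $(ii)$ follows. By \eqref{saddle}, for $|x|\le L/4$,
\begin{equation}\label{density}
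\big|\log\big(\sqrt{2\pi L}\,p_L(x)\big)+LI(x/L)\big|\le\delta|x|/L+C/\sqrt L\,.
\end{equation}
Together with \eqref{rate}, this proves $(iii)$.

\medskip

{\it Item $(iv)$.} Put $w=(U+U')/\sqrt{2L}$ and $y=(U-U')/\sqrt{2L}$, so that $w^2+y^2=(U^2+U'^2)/L$. Given $w$, the variable $y$ has an even density on $[-\beta,\beta]$, with $\beta=\sqrt{2L}/4-|w|$, proportional to
$$p_L\big((w+y)\sqrt{L/2}\big)\,p_L\big((w-y)\sqrt{L/2}\big)\,.$$
Let $F_w$ be its distribution function and let $\Gamma=\Phi^{-1}(F_w(y))$. Then $\Gamma$ is standard normal and independent of $w$.

Put $\varepsilon=\delta/\sqrt{2L}$. By \eqref{rate},
$$\Big|L\Big[I\Big(\frac{w+y}{\sqrt{2L}}\Big)+I\Big(\frac{w-y}{\sqrt{2L}}\Big)-2I\Big(\frac w{\sqrt{2L}}\Big)\Big]-\frac{y^2}2\Big|\le\varepsilon(|w|+|y|)\,y^2\,.$$
In view of \eqref{density}, the conditional density has the form required in Lemma \ref{quantile}, with $\alpha=|w|+C_1$ for an absolute constant $C_1\ge16$. Moreover $\varepsilon(\alpha+\beta)=\delta/4+C_1\varepsilon\le1/300$.

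Suppose that $\max(|U|,|U'|)\le L/16$. Then $\beta\ge3\sqrt{2L}/16$, so $\e^{-3\beta^2/8}\le\varepsilon$ and $|y|\le\beta/2$. Lemma \ref{quantile} gives $\sqrt{2L}\,|y-\Gamma|\le C(1+w^2+y^2)$, as required. In the remaining case $L\le256(U^2+U'^2)/L$, and it is enough to note that $|U-U'|+\sqrt{2L}\,|\Gamma|\le L+\Gamma^2$. \hfill$\square$

\end{document}
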